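\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cals}{\mathcal S}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\calc}{\mathcal C}
\newcommand{\gX}{\mathfrak X}
\newcommand{\aut}{\mathfrak{aut}}

\title[The Sasakian de Rham Theorem]{A Short Proof of the Sasakian de Rham Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the Sasakian de Rham theorem of Boyer, Huang, Legendre and T{\o}nnesen-Friedman. First we show that a compact reducible Sasaki manifold is the base of a bundle with one dimensional fibers whose total space is a product of two complete Sasaki manifolds. Then we find a circle in a fiber, using Stokes' theorem when the manifold is simply connected and a bounded Reeb orbit when the pieces have extra automorphisms. Neither moment polytopes nor orbifolds are needed, and in the simply connected case the hypothesis on automorphisms disappears. An example shows that it cannot be dropped in general.
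\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By de Rham's theorem, a parallel splitting of the tangent bundle of a complete simply connected Riemannian manifold comes from a product decomposition. For a Sasaki manifold the natural object to split is the K\"ahler geometry transverse to the Reeb flow, and the part of the product is played by the \emph{join} of Boyer, Galicki and Ornea \cite{BG00,BGO07}, a circle quotient of the product of two quasi-regular Sasaki manifolds. All Reeb orbits of a join are closed. So a Sasakian de Rham theorem has to explain why a transverse splitting should force the Reeb flow to be periodic.

He and Sun \cite{HS15} called a Sasakian structure with such a splitting \emph{reducible}. They proved quasi-regularity on a compact manifold when every irreducible piece is transversally flat or has positive transverse Ricci curvature. Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite{BHLT18} then traded the curvature assumption for a symmetry assumption. This paper gives a simpler proof of their theorem, and the proof also shows when that assumption is needed.

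\subsection{Why does the Reeb Flow Close Up?}
The theorem in question is the following. Its terms are recalled in Section \ref{back}.

\begin{thm}[{\cite[Theorem 1.1]{BHLT18}}]\label{main}
Let $M$ be a compact connected manifold with a reducible Sasakian structure $\cals$, whose pieces $\cals_1,\cals_2$ need not be irreducible. If $\dim\aut(\cals_i)>1$ for $i=1,2$, then $\cals$ is quasi-regular. If in addition $M$ is simply connected, then $\cals$ is decomposable: it is the join of two compact quasi-regular Sasaki manifolds, each with an automorphism group of dimension greater than one.
\end{thm}

The proof in \cite{BHLT18}, the only one we know of, splits the Lie algebra of a maximal torus and applies Lerman's convexity theorem \cite{Ler02}. It shows that the moment polytope is a product, and obtains its rationality from a criterion of Legendre \cite{Leg11} and a count of lattice ranks. The join is then produced by orbifold versions of the global de Rham theorem and of the Boothby--Wang construction.

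We use none of these results, nor the global de Rham theorem for manifolds. Two commuting families of flows on a frame bundle give, by the one line formula \eqref{key}, a submersion
$$F:M_1\times M_2\longrightarrow M$$
from a product of complete Sasaki manifolds. The components of its fibers are the orbits of the difference $\xi_1-\xi_2$ of the Reeb fields. Such an orbit is a closed set, so it is a circle as soon as it is bounded. An extra automorphism makes some orbit of $\xi_i$ an orbit of a Killing field with a zero, and such an orbit is bounded. This is the whole reason for quasi-regularity.

The closest precedent for $F$ is due to He and Sun \cite[\S 2]{HS15}. They built such a map from the exponential map when one piece is transversally flat and the other has positive transverse Ricci curvature. They also noted that the Reeb orbits close when the leaves of both pieces are compact. The observation that the Hamiltonian of an automorphism of one piece is constant along the other underlies the splitting of the moment map in \cite[\S 3.3]{BHLT18}. Working with the parallelism of a frame bundle is a classical device \cite{KN63,Mol88}, as is the approach to de Rham's theorem through foliations \cite{BH83}. The path lifting argument in Lemma \ref{bundle} is Hermann's \cite{Her60}.

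\subsection{Are the Automorphisms Needed?}
He and Sun asked whether every compact irregular Sasaki manifold, or at least every simply connected one, is irreducible \cite[\S 1]{HS15}. The question is left open in \cite[\S 1.1]{BHLT18}. Our construction of the join makes no use of automorphisms, so along the way we prove

\begin{thm}\label{sc}
Every reducible Sasakian structure on a compact simply connected manifold is the join of two compact simply connected quasi-regular Sasaki manifolds. In particular, it is quasi-regular.
\end{thm}

Passing to the universal cover gives

\begin{cor}
A compact irregular Sasaki manifold with finite fundamental group is irreducible.
\end{cor}

This contains the toric case \cite[Corollary 1.2]{BHLT18}, since compact toric Sasaki manifolds have finite fundamental group \cite{Ler04}. For general fundamental groups the answer to the question is negative. Section \ref{exsect}, which is not used in the proofs, gives an irregular reducible structure on an $S^3$-bundle over an Abelian surface.

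\section{Background}\label{back}

Let $\cals=(\xi,\eta,\Phi,g)$ be a Sasakian structure on a connected manifold $M^{2n+1}$; see \cite{BG08} for generalities. We write $\cald=\ker\eta$ and $g=g^T+\eta\otimes\eta$. The local quotients of $M$ by the Reeb field $\xi$ are K\"ahler, with metric $g^T$ and K\"ahler form $d\eta$. Their Levi-Civita connections pull back to the \emph{transverse connection} $\nabla^T$ on $\cald$. For compact $M$, the structure is \emph{quasi-regular} if the flow of $\xi$ is periodic, and \emph{irregular} otherwise.

\subsection{Reducible Structures and their Pieces}

\begin{Def}[\cite{HS15,BHLT18}]
The structure $\cals$ is {\bf reducible} if $\cald$ is an orthogonal sum $\cald_1\oplus\cald_2$ of $\Phi$-invariant, $\nabla^T$-parallel subbundles of ranks $2n_1,2n_2>0$. Its {\bf pieces} $\cals_i$ are its restrictions to the subbundles $\cale_i=\cald_i\oplus\R\xi$.
\end{Def}

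A splitting with more summands is reduced to this case by grouping them. The $\cald_i$ descend to complementary parallel complex distributions on a local quotient. A small enough local quotient is therefore a K\"ahler product $V_1\times V_2$, by the local splitting theorem \cite[Ch.~IV, \S 5]{KN63}. Let $\alpha_i$ be a primitive of the K\"ahler form of $V_i$. Then $\eta-\alpha_1-\alpha_2$ is closed and takes the value $1$ on $\xi$. So $M$ is covered by charts $V_1\times V_2\times I$, with $I$ an interval, in which
\begin{equation}\label{chart}
\eta=dt+\alpha_1+\alpha_2,\quad \xi=\partial_t,\quad
\cald_i=\{W-\alpha_i(W)\partial_t \mid W\in TV_i\}.
\end{equation}
In particular $d\eta(\cale_1,\cale_2)=0$, each $\cale_i$ is integrable, and $\cals_i$ makes its leaves Sasaki manifolds.

An \emph{infinitesimal automorphism} of $\cals$ is a Killing field preserving $\eta$. We denote by $\aut(\cals_i)$ the Lie algebra of those which are sections of $\cale_i$; it always contains $\xi$.

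\begin{rem}\label{hyp}
In \cite[\S\S 3.2--3.3]{BHLT18} the hypothesis of Theorem \ref{main} is used in the following form: for each $i$, the Lie algebra of a maximal torus of automorphisms of $\cals$ contains a section of $\cale_i$ not in $\R\xi$. This implies $\dim\aut(\cals_i)>1$ in the sense just defined. Automorphisms defined only on individual leaves would not suffice; see Remark \ref{leafwise}.
\end{rem}

\subsection{Joins}\label{joinsect}
A \emph{transverse homothety} replaces $(\xi,\eta,g^T)$ by $(\lambda^{-1}\xi,\lambda\eta,\lambda g^T)$ for a constant $\lambda>0$. Let $M_1,M_2$ be compact quasi-regular Sasaki manifolds of dimension at least three, scaled in this way so that their Reeb flows have the same least period $c$. Let $l_1,l_2$ be coprime positive integers. The \emph{join} $M_1\star_{l_1,l_2}M_2$ is the quotient of $M_1\times M_2$ by the circle action generated by $\xi_1/l_1-\xi_2/l_2$. Its contact form is induced by $l_1\eta_1+l_2\eta_2$, and its CR structure by the sum of the two CR structures. A structure of this form is called \emph{decomposable}.

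Changing $c$ only changes the join by a transverse homothety, and we allow any $c$. For simply connected $M_i$, taking $c=1$ gives the normalization by primitive K\"ahler classes in \cite[\S 2.3]{BHLT18}.

\section{Reducibility and Products of Leaves}

Throughout this section $M$ is compact and connected, and $\cals$ is reducible.

\subsection{Commuting Flows on the Frame Bundle}

\begin{prop}\label{map}
There are complete simply connected Sasaki manifolds $(M_i,\xi_i,\eta_i,\Phi_i,g_i)$, $i=1,2$, and a smooth map $F:M_1\times M_2\to M$ whose differential at every point sends $\xi_i$ to $\xi$ and maps the contact bundle $\calc_i\subset TM_i$ unitarily onto $\cald_i$.
\end{prop}

\begin{proof}
Let $\pi:B\to M$ be the bundle of pairs $u=(u^1,u^2)$ of unitary frames $u^i:\CC^{n_i}\to(\cald_i)_{\pi(u)}$. It is a compact principal $U(n_1)\times U(n_2)$-bundle, with a connection given by $\nabla^T$. Let $\gX_i$ be the real vector space spanned by the following vector fields on $B$:
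\begin{enumerate}
\item the horizontal lift of $\xi$;
\item for each $v\in\CC^{n_i}$, the field whose value at $u$ is the horizontal lift of $u^i(v)$;
\item the generators of the action of $U(n_i)$.
\end{enumerate}
Over a chart \eqref{chart} we have $B=P_1\times P_2\times I$, where $P_i$ is the unitary frame bundle of $V_i$, and the connection is pulled back from the product connection on $P_1\times P_2$. By \eqref{chart}, each element of $\gX_i$ has the form $W+h\partial_t$, where $W$ is a vector field on $P_i$ and $h$ is a function on $P_i$. Hence
$$[\gX_1,\gX_2]=0.$$
Moreover, a basis of $\gX_i$ frames the distribution $TP_i\oplus\R\partial_t$, so $\gX_i$ spans a foliation of $B$.

As $B$ is compact, these fields are complete. Let $G_i$ be the group of diffeomorphisms generated by the flows of $\gX_i$. Its orbits are the leaves of the foliation just described, and $G_1$ commutes with $G_2$. Fix $u\in B$, let $B_i=G_iu$ be the two leaves through $u$, and define
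\begin{equation}\label{key}
\widehat F:B_1\times B_2\to B,\qquad
\widehat F(\gamma_1u,\gamma_2u)=\gamma_1\gamma_2u\qquad(\gamma_i\in G_i).
\end{equation}
This is well defined because the right side equals both $\gamma_2(\gamma_1u)$ and $\gamma_1(\gamma_2u)$. To see that it is smooth, let $e_i(s)\in G_i$ be the composite of the flows of a basis of $\gX_i$ for the times $s=(s_1,s_2,\dots)$. Then $s\mapsto e_i(s)\gamma_iu$ parametrizes $B_i$ near $\gamma_iu$, and in these parameters $\widehat F$ is the smooth map $(s,s')\mapsto e_1(s)e_2(s')\gamma_1\gamma_2u$. Since $\widehat F$ is $G_1\times G_2$-equivariant,
\begin{equation}\label{diff}
d\widehat F(Z_1,Z_2)=Z_1+Z_2\qquad\text{for } Z_i\in\gX_i.
\end{equation}

The connected group $U(n_i)$ lies in $G_i$ and acts freely on $B_i$. Put $N_i=B_i/U(n_i)$. Then $\pi$ induces an immersion $N_i\to M$ which identifies the tangent spaces of $N_i$ with fibers of $\cale_i$, so $\cals_i$ pulls back to a Sasakian structure on $N_i$. This structure is complete. Indeed, give $B$ a metric for which $\pi$ is a Riemannian submersion with the horizontal spaces of the connection. Then $B_i$ is complete, being a leaf of a foliation of a compact manifold, and $B_i\to N_i$ is a Riemannian submersion.

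By equivariance $\pi\circ\widehat F$ descends to a map $N_1\times N_2\to M$. Let $w=\widehat F(x,y)$. By \eqref{diff}, the differential of this map at $([x],[y])$ sends both Reeb fields to $\xi$, sends $x^1(v)$ to $w^1(v)$, and sends $y^2(v)$ to $w^2(v)$. So it has the required form, and we let $M_i$ be the universal cover of $N_i$.
\end{proof}

Note that $F^*\eta=\eta_1+\eta_2$. Also, fixing one variable in $F$ gives a local isomorphism of Sasaki manifolds from $M_i$ to a leaf of $\cale_i$; it is a covering since $M_i$ is complete. We give $M_1\times M_2$ the product metric and put
$$\zeta=\xi_1-\xi_2.$$

\begin{lemma}\label{bundle}
The map $F$ is a fiber bundle onto $M$, with local trivializations that commute with the flow of $\zeta$. The components of its fibers are the orbits of $\zeta$.
\end{lemma}

\begin{proof}
By Proposition \ref{map}, $F$ is a submersion with $\ker dF=\R\zeta$, which gives the last assertion. Moreover $dF$ maps $\zeta^\perp=\calc_1\oplus\calc_2\oplus\R(\xi_1+\xi_2)$ isometrically onto $TM$ with the metric $g^T+\frac12\eta\otimes\eta$. A lift of a path orthogonal to $\zeta$ thus has the same length as the path. By completeness such a lift exists along the whole path, from any initial point. So $F$ is onto, and lifting the radii of a coordinate ball trivializes $F$ over that ball. The flow of $\zeta$ preserves $F$ and the metric, so it carries lifts to lifts.
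\end{proof}

\subsection{The Simply Connected Case}

\begin{proof}[Proof of Theorem \ref{sc}]
Since $M$ is simply connected and $M_1\times M_2$ is connected, the fibers of $F$ are connected. By Lemma \ref{bundle}, the flow of $\zeta$ then makes $F$ a principal $\R/\Lambda$-bundle for a discrete subgroup $\Lambda\subset\R$. Now
$$F^*\bigl(\eta\wedge(d\eta)^n\bigr)=\binom{n}{n_1}(\eta_1+\eta_2)\wedge(d\eta_1)^{n_1}\wedge(d\eta_2)^{n_2}.$$
This form is exact, because each $\eta_i\wedge(d\eta_i)^{n_i}$ is closed and each $(d\eta_i)^{n_i}$ is exact. If $\Lambda$ were trivial, $F$ would have a section, and the volume form $\eta\wedge(d\eta)^n$ of the compact manifold $M$ would be exact. This contradicts Stokes' theorem.

So $\Lambda=\tau\Z$ with $\tau>0$, and $F$ is a circle bundle. Hence $M_1$ and $M_2$ are compact, and the flows of $\xi_1,\xi_2$ are $\tau$-periodic, as is that of $\xi=dF(\xi_1)$. The least periods of $\xi_1,\xi_2$ divide $\tau$, so they equal $l_1c,\ l_2c$ for some $c>0$ and coprime positive integers $l_1,l_2$. After the transverse homotheties $\xi_i'=l_i\xi_i$, $\eta_i'=\eta_i/l_i$, both Reeb flows have least period $c$, and
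$$\zeta=\xi_1'/l_1-\xi_2'/l_2,\qquad F^*\eta=l_1\eta_1'+l_2\eta_2'.$$
Since $dF:\calc_1\oplus\calc_2\to\cald$ is complex linear, $F$ identifies $M_1\star_{l_1,l_2}M_2$ with $(M,\cals)$.
\end{proof}

\subsection{Automorphisms and Bounded Orbits}

\begin{lemma}\label{bounded}
If $\dim\aut(\cals_i)>1$, then the automorphism group of $M_i$ has dimension greater than one, and $\xi_i$ has a bounded orbit.
\end{lemma}

\begin{proof}
Say $i=1$. Choose $X\in\aut(\cals_1)\setminus\R\xi$ and put $f=\eta(X)$. Since $X$ preserves $\eta$, we have $df=-d\eta(X,\cdot)$. Thus $X=f\xi$ at the critical points of $f$. In particular $f$ is not constant; let $a<b$ be its minimum and maximum on $M$. The same formula shows that $df$ vanishes on $\cale_2$. So $f$ is invariant under the Reeb flow, and $f\circ F$ is a function $f_1$ on $M_1$ alone. As $F$ is onto, there are points $x_a,x_b\in M_1$ where $f_1$ takes the values $a,b$.

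Fix $y\in M_2$ and pull $X$ back by $F(\cdot,y)$ to an infinitesimal automorphism $X_1$ of $M_1$. Like every Killing field on a complete manifold, it is complete. We have $X_1=a\xi_1$ at $x_a$, and $X_1=b\xi_1$ along the whole Reeb orbit $O$ of $x_b$. So $X_1\notin\R\xi_1$, which proves the first claim. The Killing field $Y=X_1-a\xi_1$ vanishes at $x_a$ and equals $(b-a)\xi_1$ along $O$. Therefore $O$ is an orbit of the flow of $Y$, which consists of isometries fixing $x_a$. So $O$ stays at constant distance from $x_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bounded} there are bounded Reeb orbits $O_i\subset M_i$. An orbit of $\zeta$ in $O_1\times O_2$ is bounded. It is also a closed embedded submanifold, being a component of a fiber of $F$. By completeness it is compact, hence periodic, say of period $\tau$. By Lemma \ref{bundle} every fiber of $F$ then contains an orbit of period $\tau$. So each $p\in M$ can be written as $F(x,y)$ with $\exp(\tau\xi_1)x=x$. The Reeb orbit of $p$ is $t\mapsto F(\exp(t\xi_1)x,y)$, and it closes at time $\tau$. Thus $\cals$ is quasi-regular.

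If $M$ is simply connected, the proof of Theorem \ref{sc} exhibits $\cals$ as a join of the compact quasi-regular manifolds $M_1$ and $M_2$. Their automorphism groups, which are unchanged by transverse homotheties, have dimension greater than one by Lemma \ref{bounded}.
\end{proof}

\section{An Irregular Reducible Structure}\label{exsect}

We use Yamazaki's fiber join \cite{Yam99}, in the Sasakian form of \cite[\S 3]{BT21}. Let $L_1,L_2$ be Hermitian holomorphic line bundles of negative curvature on a compact complex manifold. For any $a_1,a_2>0$, the unit sphere bundle of $L_1\oplus L_2$, with its induced CR structure, has a Sasakian structure whose Reeb flow rotates $L_j$ with speed $a_j$. Its K\"ahler cone is the complement of the zero section.

\begin{example}\label{ex}
Let $a\mapsto a'$ be the conjugation of $\Z[\sqrt2]$, and put
$$\Gamma=\{(a+ib,\,a'+ib')\mid a,b\in\Z[\sqrt2]\},\qquad A=\CC^2/\Gamma.$$
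Let $q_1=1$ and $q_2=2+\sqrt2$. The Hermitian forms $H_j(z)=q_j|z_1|^2+q_j'|z_2|^2$ are positive definite. Their imaginary parts take integer values on the lattice $\Gamma$, since these values are traces of elements of $\Z[\sqrt2]$. By the Appell--Humbert construction \cite[\S 2]{Mum70}, there are Hermitian holomorphic line bundles $L_j$ on $A$ whose pullbacks to $\CC^2$ are trivial, with squared norm $|w_j|^2e^{\pi H_j(z)}$. They have negative curvature. Let $M^7$ be the unit sphere bundle of $L_1\oplus L_2$, with speeds $a_j=q_j'$. It is irregular because $q_2'/q_1'=2-\sqrt2$ is irrational.

The radial function $r$ of the cone equals $1$ on $M$ and is multiplied by $\lambda$ under $w_j\mapsto\lambda^{q_j'}w_j$. So it is determined by $\sum_j|w_j|^2e^{\pi H_j(z)}r^{-2q_j'}=1$, that is, by
$$\sum_{j=1}^2|w_j|^2\,e^{\pi q_j|z_1|^2}\bigl(r^{-2}e^{\pi|z_2|^2}\bigr)^{q_j'}=1.$$
It follows that
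$$\log r^2=\psi(z_1,w_1,w_2)+\pi|z_2|^2$$
for some function $\psi$. The hypersurfaces $\{w_1=1\}$ and $\{w_2=1\}$ are transverse to the complexified Reeb flow and together meet all of its orbits. So they provide the local quotients, and a constant multiple of $\log r^2$ is a K\"ahler potential on them. Each is therefore the K\"ahler product of a complex surface and the flat $z_2$-line. Since $dz_2$ is defined on all of $M$, the subbundle $\cald_1=\cald\cap\ker dz_2$ and its orthogonal complement $\cald_2$ form a global parallel splitting. Thus $M$ is reducible.
\end{example}

\begin{rem}\label{leafwise}
In Example \ref{ex} the torus rotating $w_1,w_2$ is tangent to $\cale_1$, so $\dim\aut(\cals_1)>1$. Hence the hypothesis of Theorem \ref{main} is needed for both pieces, and the flat piece has $\aut(\cals_2)=\R\xi$. (So the transversally flat case of the last proposition of \cite[\S 3.4]{BHLT18}, which plays no part in Theorem \ref{main}, does not hold with this meaning of $\aut(\cals_i)$.)

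On the other hand, rotation of $z_2$ is an automorphism of the universal cover of $M$ preserving each leaf of $\cale_2$. These leaves inject into $M$, because no nonzero element of $\Gamma$ has first coordinate zero. Thus every leaf of either foliation, taken by itself, has an automorphism group of dimension greater than one. The first assertion of Theorem \ref{main} would therefore be false if its hypothesis were read leaf by leaf. The second assertion remains true on that reading, by the proof of Theorem \ref{sc}, since $M_i$ covers each leaf of $\cale_i$.
\end{rem}

\end{document}
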